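\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\def\inv{^{-1}}
\def\fF{\mathfrak{F}}
\def\FF{\widehat{F_{\mathfrak{F}}}}
\def\G{\mathcal{G}}
\def\cH{\mathscr{H}}
\def\cC{\mathscr{C}}
\def\ol#1{\overline{#1}}
\def\RZ{Ribes--Zalesski{\u\i}}

\begin{document}

\title[The product theorem via nested sets]
{The Ribes--Zalesski{\u\i} theorem for arboreous formations via nested sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auinger proved that, for an arboreous formation $\fF$, every product of
finitely many finitely generated $\fF$-extendible subgroups of a free group is
closed in the pro-$\fF$ topology. We give a short proof. Subsets of the free
group are attached to the vertices of a chain of connected subgraphs of the
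profinite Cayley graph, and these subsets are shown to be nested wherever the
subgraphs meet. This takes a single induction, with no manipulation of words
and no approximating sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_1,\dots,H_n$ be finitely generated subgroups of a free group $F$. Ribes
and Zalesski{\u\i} \cite{RZ} showed that the set $H_1\cdots H_n$ is closed in
the profinite topology. This had been conjectured by Pin and Reutenauer
\cite{PR}, who derived from it the type II conjecture of Rhodes. Further proofs
come from the theorems of Ash and of Herwig and Lascar; see \cite{ABO} for an
account. With the $H_i$ assumed closed, the result was carried over to the
topologies defined by extension closed varieties \cite{RZ2}, then by arboreous
varieties \cite{AS1}, and then by arboreous formations
\cite[Theorem 3.9]{A}. Here \emph{arboreous} means that the Cayley graph of the
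completion of $F$ is tree-like. Auinger and Bors \cite{AB} observed that the
topology need not come from a formation at all. Our aim is a simpler proof of
the theorem of \cite{A}, and it works in this last generality as well.

The two closest proofs take an element $w$ in the closure of the product and
build a factorisation of $w$ by cutting and rejoining paths. Auinger's proof
\cite{A} first treats two factors. It continues with a disjointness theorem for
geodesics, a factorisation lemma, and an induction with two cases, each of which
passes to finite quotients to find correcting words. The elementary proof of
Auinger and Steinberg \cite{AS2}, recently expounded by Zhai \cite{Z}, works in
a tower of Gasch\"utz extensions. It yields an explicit separating quotient,
which ours does not, but it applies only when those extensions are available.

We never construct the factors of $w$. A vertex of the core graph of $H_i$ is a
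coset $H_ig$, and we replace it by the set $H_1\cdots H_{i-1}H_ig$. These sets
pull back to the profinite Cayley graph. An inclusion between two of them is
preserved along edges, and two inclusions can be composed. These two
trivialities take over all the work on words, and what is left is one
connectedness argument (Lemma~\ref{nested}). As far as we know, this use of sets
is new. The geometric ingredients are not. The covering graphs are those of
\cite{A}. The device of intersecting one member of a chain with the union of the
others occurs in the proof of \cite[Theorem 3.7]{A}. Shortening a chain at a
vertex common to three members occurs in \cite{AS2,A}, and is familiar from the
chordality of intersection graphs of subtrees \cite{G}.

Section~\ref{prelim} fixes the definitions and proves three routine lemmas.
Section~\ref{main} contains the proof of the theorem; no outside result on
profinite graphs is used. Section~\ref{examples}, which is not needed for the
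theorem, recalls how the hypothesis is verified in the classical case.

\section{Profinite graphs and subgroups of free groups}\label{prelim}

Let $F$ be free on a finite set $A$, and put $\widetilde A=A\cup A\inv$. Let
$\G$ be an \emph{$A$-generated profinite group}, that is, a profinite group with
a given morphism $F\to\G$ of dense image. We give $F$ the topology induced by
this morphism, and a bar denotes closure in $\G$. Finite quotients of $\G$ are
understood to be continuous and to respect the generators. The main example
comes from a \emph{formation} $\fF$, a class of finite groups closed under
quotients and finite subdirect products. Here $\G=\FF$ is the projective limit
of the groups $F/N$ in $\fF$, and $F$ carries the pro-$\fF$ topology.

The \emph{Cayley graph} $\Gamma=\Gamma(\G)$ has vertex space $\G$ and edge space
$\G\times\widetilde A$. The edge $(x,a)$ has label $a$, runs from $x$ to $xa$,
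and has inverse $(xa,a\inv)$. A \emph{subgraph} is a closed set of vertices and
edges that contains the endpoints and the inverse of each of its edges. It is
\emph{connected} if it is not the union of two disjoint non-empty subgraphs.
This agrees with the usual requirement that all finite quotient graphs be
connected: a splitting gives a morphism onto a disconnected graph with two
vertices, and a splitting of a finite quotient pulls back. A finite path spans a
connected subgraph.

\begin{Lemma}\label{union}
If a family of connected subgraphs has a common vertex, then the closure of its
union is a connected subgraph.
\end{Lemma}

\begin{proof}
The closure is a subgraph by continuity. If it splits into two disjoint
subgraphs, then the part containing the common vertex contains every member of
the family. Being closed, that part is the whole closure.
\end{proof}

The graph $\Gamma$ is \emph{tree-like} if it has no loops and any two vertices
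$x,y$ lie in a smallest connected subgraph $[x,y]$. A formation $\fF$ is
\emph{arboreous} if $\Gamma(\FF)$ is tree-like for every $A$. (Loops are
excluded tacitly in \cite{A}. By the symmetry among the letters, $\Gamma(\FF)$
has a loop only if $\FF$ is trivial, and then the theorem fails.) We shall use
only the following property.
\begin{itemize}
\item[(T)] $\Gamma$ has no loops, and the intersection of any two connected
subgraphs is connected (possibly empty).
\end{itemize}

\begin{Lemma}\label{T}
A tree-like Cayley graph satisfies {\rm(T)}. If {\rm(T)} holds, then $F\to\G$ is
injective.
\end{Lemma}

\begin{proof}
If $X$ and $Y$ are connected, then $X\cap Y$ contains $[x,y]$ for any two of its
vertices $x,y$, so no splitting of $X\cap Y$ separates $x$ from $y$.

Assume (T). If $F\to\G$ is not injective, then a shortest non-empty reduced
closed path in $\Gamma$ is a simple cycle of length at least two. Its first edge
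and the remaining arc meet in two vertices and no edge, contrary to (T).
\end{proof}

Under (T) we therefore regard $F$ as a subgroup of $\G$.

Let $H\le F$ be finitely generated. The Schreier graph of $H$ has the right
cosets of $H$ as vertices, and an edge labelled $a$ from $Hg$ to $Hga$ for each
$a\in\widetilde A$. The \emph{core graph} $\cH$ is the finite subgraph spanned
by the paths that start at the vertex $H$ and are labelled by reduced words in
$H$ \cite{S}. It matters below that \emph{the vertices of $\cH$ are subsets of
$F$}.

A finite labelled graph $\cC$ is \emph{complete} if exactly one edge with each
label in $\widetilde A$ starts at each vertex. The letters then permute the
vertices and generate the \emph{transition group} of $\cC$. We call $H$
\emph{extendible} if $\cH$ is a subgraph of a finite complete graph $\cC$ whose
transition group is a quotient of $\G$. In that case $\G$ acts continuously, on
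the right, on the vertices of $\cC$. For $\G=\FF$ the condition says that the
transition group lies in $\fF$, and $H$ is called \emph{$\fF$-extendible}.

Every finitely generated closed subgroup $H$ is extendible \cite{MSW}. Indeed,
for a small enough open normal subgroup $N$ of $F$, the finitely many vertices
$Hg$ of $\cH$ give distinct cosets $HNg$, so $\cH$ embeds in the Schreier graph
of $HN$.

A \emph{marking} of a subgraph $X$ of $\Gamma$ is a locally constant map $L$
from the vertices of $X$ to the set of all subsets of $F$ such that
\begin{equation}\label{marking}
L(xa)=L(x)a\qquad\text{for every edge $(x,a)$ of $X$.}
\end{equation}
If $L$ is a marking and $B\subseteq F$, then $x\mapsto B\,L(x)$ is a marking
too.

\begin{Lemma}\label{cover}
Let $H$ be extendible and $\gamma\in\G$. There is a connected subgraph $X$
containing $\gamma\ol H$, with a marking $\pi$ that takes the value $H$ at every
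vertex of $\gamma\ol H$.
\end{Lemma}

\begin{proof}
Let $\cC$ be as above. Sending $x\in\G$ to the image of the vertex $H$ under
$\gamma\inv x$ defines a continuous morphism of labelled graphs
$\pi\colon\Gamma\to\cC$. Consider the paths in $\Gamma$ that start at $\gamma$
and are labelled by reduced words in $H$, and let $X$ be the closure of their
union. It contains $\gamma\ol H$ and is connected by Lemma~\ref{union}. Each of
these paths is mapped to a closed path at $H$ inside $\cH$. By continuity, $\pi$
maps $X$ into $\cH$ and $\gamma\ol H$ to the vertex $H$. Since the edges of
$\cH$ have the form $Hg\to Hga$, the restriction of $\pi$ to $X$ satisfies
\eqref{marking}.
\end{proof}

\section{Tree-like graphs and closed products}\label{main}

\subsection{Markings along a chain are nested}

\begin{Lemma}\label{nested}
Assume {\rm(T)}, let $n\ge1$, and let $X_0,\dots,X_n$ be connected subgraphs of
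$\Gamma$ with markings $L_0,\dots,L_n$. Suppose that for each $i<n$ there is a
vertex $\gamma_i$ of $X_i\cap X_{i+1}$ with
$L_i(\gamma_i)\subseteq L_{i+1}(\gamma_i)$. Then
\begin{equation}\label{inclusion}
L_0(x)\subseteq L_n(x)
\end{equation}
for every vertex $x$ of $X_0\cap X_n$.
\end{Lemma}

\begin{proof}
We use induction on $n$. The truth value of \eqref{inclusion} is locally
constant on the vertices of $X_0\cap X_n$. By \eqref{marking} it is the same at
both ends of each edge of $X_0\cap X_n$. Hence $X_0\cap X_n$ is the disjoint
union of a subgraph $P$ on which \eqref{inclusion} holds and a subgraph $Q$ on
which it fails.

Put $Y=\bigcup_{0<k<n}X_k$. Then $Q$ does not meet $Y$. Indeed, at a vertex $x$
of $Q\cap X_k$ with $0<k<n$, the induction hypothesis for the chains
$X_0,\dots,X_k$ and $X_k,\dots,X_n$ would give
$L_0(x)\subseteq L_k(x)\subseteq L_n(x)$. We thus have a splitting into disjoint
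subgraphs
\[
X_0\cap(X_1\cup\dots\cup X_n)=\bigl(P\cup(X_0\cap Y)\bigr)\sqcup Q.
\]
The left side is connected, by Lemma~\ref{union} and (T). The first part on the
right contains $\gamma_0$, which lies in $P$ if $n=1$ and in $X_0\cap Y$
otherwise. Therefore $Q$ is empty.
\end{proof}

\subsection{The product theorem}

\begin{Thm}\label{product}
Let $\G$ be an $A$-generated profinite group whose Cayley graph is tree-like, or
just satisfies {\rm(T)}. Let $n\ge1$ and let $H_1,\dots,H_n$ be finitely
generated extendible subgroups of $F$. Then $H_1\cdots H_n$ is closed in $F$.

In particular, if $\fF$ is an arboreous formation and the $H_i$ are finitely
generated and $\fF$-extendible (for instance, pro-$\fF$-closed), then
$H_1\cdots H_n$ is pro-$\fF$-closed.
\end{Thm}

\begin{proof}
Let $w\in F$ lie in the closure of $H_1\cdots H_n$. The set
$\ol{H_1}\cdots\ol{H_n}$ is compact, so it contains $w$. Hence there are
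vertices
\[
1=\gamma_0,\ \gamma_1,\ \dots,\ \gamma_n=w
\qquad\text{with }\gamma_i\in\gamma_{i-1}\ol{H_i}.
\]
For $1\le i\le n$, Lemma~\ref{cover} gives a connected subgraph $X_i$ containing
$\gamma_{i-1}$ and $\gamma_i$, with a marking $\pi_i$ whose value at both
vertices is $H_i$. The marking $L_i(x)=H_1\cdots H_{i-1}\,\pi_i(x)$ of $X_i$
satisfies
\[
L_i(\gamma_{i-1})=L_i(\gamma_i)=H_1\cdots H_i .
\]
Let $X_0$ be the subgraph spanned by the path from $1$ to $w$ labelled by $w$.
It is finite and its vertices lie in $F$, so $L_0(x)=\{x\}$ is a marking of it.

For $0\le i<n$, reading an empty product as $\{1\}$, we have
\[
L_i(\gamma_i)=H_1\cdots H_i\subseteq H_1\cdots H_{i+1}=L_{i+1}(\gamma_i).
\]
Since $w$ is a vertex of $X_0\cap X_n$, Lemma~\ref{nested} yields
\[
\{w\}=L_0(w)\subseteq L_n(w)=H_1\cdots H_n.\qedhere
\]
\end{proof}

\begin{Rmk}
No small value of $n$ was treated separately. The Hall property of arboreous
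formations ($n=1$) and the double coset theorem \cite[Proposition 3.3]{A}
($n=2$) are inputs to the proof in \cite{A}. Here they are special cases of the
result.
\end{Rmk}

\section{Groups to which the theorem applies}\label{examples}

The following criterion and the counting argument behind it are known; see
\cite{AS1} and \cite[Section 4]{A}. We include them so that the reader has a
complete proof of the original theorem as well.

\begin{Prop}\label{gaschuetz}
Suppose that for every finite quotient $F/R$ of $\G$ there is a prime $p$ such
that $F/R^p[R,R]$ is a quotient of $\G$. Then $\Gamma(\G)$ satisfies {\rm(T)}.
\end{Prop}

\begin{proof}
Taking $R=F$ shows that no letter is trivial in $\G$, so there are no loops.
Suppose that $X$ and $Y$ are connected and that $X\cap Y$ splits into non-empty
subgraphs $P$ and $Q$. After a left translation we may assume $1\in P$. Let
$\gamma$ be a vertex of $Q$. Choose a clopen set $U\subseteq\G$ containing all
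vertices of $P$ and none of $Q$, and let $D$ be the clopen set of edges that
start in $U$ and end outside it. The compact sets $X\cap D$ and $Y\cap D$ are
disjoint. So there is a finite quotient $\varphi\colon\G\to G=F/R$ in which
their images remain disjoint and for which $U$ is a union of fibres. In
$\Gamma(G)$, no edge leaving $\varphi(U)$ then lies in both $\varphi(X)$ and
$\varphi(Y)$.

Take $p$ as in the hypothesis. The images of $X$ and $Y$ in the Cayley graph of
$F/R^p[R,R]$ are connected finite graphs containing the images of $1$ and
$\gamma$. Hence there are words $u,v$ with $uv\inv\in R^p[R,R]$ that label paths
from $1$ to $\varphi(\gamma)$ in $\varphi(X)$ and $\varphi(Y)$, respectively.
The path labelled $u$ leaves $\varphi(U)$ once more than it enters it. So for
some edge $e$ leaving $\varphi(U)$, its signed number $m$ of traversals of $e$
is not divisible by $p$. This edge lies in $\varphi(X)$, so the path labelled
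$v$ avoids $e^{\pm1}$. Counting signed traversals of $e$ by closed paths at $1$
is a homomorphism $R\to\mathbb Z$. It maps $R^p[R,R]$ into $p\mathbb Z$, yet it
maps $uv\inv$ to $m$, a contradiction.
\end{proof}

The full profinite completion of $F$ satisfies the hypothesis of
Proposition~\ref{gaschuetz}. For this group every finitely generated subgroup is
extendible, because a partial injection of a finite set extends to a
permutation. Theorem~\ref{product} thus gives the theorem of \cite{RZ}. Further
groups with tree-like Cayley graphs, among them groups built from extensions by
powers of non-abelian simple groups, are constructed in \cite[Section 4]{A} and
\cite{AB}. Theorem~\ref{product} applies to all of them.

\end{document}
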